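# An Impracticality Theorem for Consistent Condorcet Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1989, Bartholdi, Tovey and Trick observed that every neutral, consistent, Condorcet rule for aggregating rankings has an NP-hard winner problem. Their Condorcet axiom is the strong one of Young and Levenglick, under which only Kemeny's rule qualifies, and they asked for stronger theorems of this kind. We prove one for the ordinary Condorcet criterion. Winner determination is NP-hard for every anonymous, neutral, consistent, continuous and Paretian rule that ranks Condorcet winners first. There is a continuum of such rules, and a single reduction works for all of them. The proof rests on a structure theorem: once the first candidate is fixed, each of these rules maximizes a position-weighted Kemeny score. We also obtain a characterization of Kemeny's rule by the Condorcet winner and loser criteria.

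## 1 Introduction

Two of the most studied requirements on elections are Condorcet's principle and consistency. The first asks that a candidate who wins every pairwise majority contest come first. The second asks that an outcome chosen by two separate electorates be chosen by their union. Young and Levenglick [19] showed that the two are compatible when outcomes are rankings, and that together with neutrality they single out Kemeny's rule [8]. However, their Condorcet axiom is much stronger than the usual one. It requires agreement with the majority on *every* pair of candidates that are adjacent in an output ranking.

Bartholdi, Tovey and Trick [2] proved that Kemeny winners are NP-hard to determine. They concluded that the same holds for every rule satisfying the axioms of Young and Levenglick, and called a statement of this form an *impracticality theorem*. They also noted its weakness, namely that the hypotheses describe just one rule, and asked for stronger versions. The natural test is to read "Condorcet" in its ordinary sense. Does the hardness come from combining consistency with Condorcet's principle, or from the particular way in which Young and Levenglick extended that principle?

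We show that the ordinary principle suffices. Call a rule *admissible* if it is anonymous, neutral, consistent, continuous and Paretian, and ranks a Condorcet winner first whenever there is one.

**Theorem A (Impracticality of Consistent Condorcet Rules).** *For every admissible rule, it is NP-hard to decide whether a given candidate is a winner. It is also NP-hard to find one output ranking.*

Continuity says that a large enough group of voters can impose one of its outcomes. The Pareto axiom says that unanimous comparisons are respected. Kemeny's rule has both properties, so our hypotheses are weaker than those of [2]. They are strictly weaker. Kemeny's rule adds up the majority margins of the pairs in a ranking. Multiply each margin by $q^j$, where $j$ is the position of the lower candidate of the pair. For every $q\ge1$ this gives a different admissible rule, which we call a *geometric Kemeny rule*. For large $q$ it behaves like Baldwin's method [1], which repeatedly eliminates a Borda loser.

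We do not assume that an admissible rule maximizes any score, or that its behaviors for different numbers of candidates are related. The structure we need follows from the axioms.

**Theorem B (Structure of Admissible Rules).** *For every admissible rule and every number $m$ of candidates there are weights $0<w_2\le\dots\le w_m$ with the following property. If $t$ is a winner, then the output rankings that start with $t$ are exactly those that maximize the $w$-weighted Kemeny score among all rankings that start with $t$.*

In particular, the weights determine the output on every profile with a Condorcet winner. In Section 5.3 we deduce that Kemeny's rule is the only admissible rule that ranks Condorcet losers last, and we characterize the geometric Kemeny rules.

The argument of Young and Levenglick does not give Theorem B, because their axiom supplies the comparison of adjacent candidates in advance. We use instead the method by which Skowron, Faliszewski and Slinko [15] characterized committee scoring rules. They describe the comparison of each pair of outcomes by a hyperplane, treat neighboring outcomes first, and then induct on distance. In the inductive step, ties with an intermediate outcome give a subspace of codimension two, and one more symmetric profile completes it to the required hyperplane. Their rules rank all outcomes transitively, whereas ours report only the best ones. We make up for this by constructing profiles whose outputs are exactly the rankings between two given ones.

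Theorem A needs a further idea, since the weights are unknown and may grow arbitrarily fast. We build elections in which the rankings that encode satisfying assignments are optimal for all nondecreasing weights at once.

Section 2 discusses related work. Sections 3 and 4 give the model and the axioms, Section 5 contains the proofs, and Section 6 concludes.

## 2 Related Work

The use of consistency and convexity to characterize voting rules goes back to Smith [16] and Young [17]. For rules that output rankings, Young [18] gave a second characterization of Kemeny's rule, based on a local independence axiom. Lederer [10] used a local agenda condition to characterize a class that contains Kemeny's rule and the positional scoring rules. Lederer, Peters and Wąs [12] characterized the Squared Kemeny rule, and Lederer [11] characterized several sequential scoring rules. Our axioms for Theorems A and B say nothing about subsets of the candidates. The two additional axioms that we use for geometric Kemeny rules come from the work of Kondratev, Ianovski and Nesterov [9] on geometric scoring rules.

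Hardness results in rank aggregation typically concern individual rules. Kemeny's rule remains hard with four voters [5], and its winner problem is complete for parallel access to NP [6]. Elimination rules, including Baldwin's, are hard when all ways of breaking ties are considered [3, 4, 13]. Conitzer, Rognlie and Xia [4] also studied rules that maximize a sum of ranking scores, and related elimination to lexicographic scoring. We know of no earlier hardness theorem for the class of rules considered here. Our reduction encodes clauses as directed cycles, an idea familiar from Karp's treatment of feedback sets [7].

## 3 Preference Functions and Weighted Kemeny Rules

### 3.1 Elections

Let $A$ be a set of $m\ge2$ candidates. A *ranking* $\sigma=(\sigma_1,\dots,\sigma_m)$ lists them from best to worst. A *profile* is a nonempty finite list of rankings, and $P+Q$ is the concatenation of $P$ and $Q$. A *preference function* $f$, or simply a rule, assigns a nonempty set $f(P)$ of rankings to every profile, for every $m$. A *winner* is a candidate who is first in some ranking of $f(P)$. In computational problems, the profile is given as an explicit list.

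The *margin* $x_{ab}$ is the number of voters who rank $a$ above $b$ minus the number who rank $b$ above $a$. We put $x(S,c)=\sum_{b\in S}x_{bc}$. Candidate $a$ *beats* $b$ if $x_{ab}>0$. A *Condorcet winner* beats all other candidates, and a *Condorcet loser* is beaten by all others. A candidate is *unbeaten* if nobody beats it.

The two votes $(a,b,c_1,\dots,c_{m-2})$ and $(c_{m-2},\dots,c_1,a,b)$ raise $x_{ab}$ by two and affect no other pair [14]. Hence, for each antisymmetric integer matrix $x$, there is a profile with margins $2x$.

### 3.2 Weighted Kemeny Rules

The *deficit* of $c$ in $\sigma$ is $y_\sigma(c)=x(S,c)$, where $S$ is the set of candidates above $c$.

**Definition 1.** For weights $0<w_2\le\dots\le w_m$, the *$w$-weighted Kemeny score* of $\sigma$ is
$$\mathrm{sc}(\sigma,x)=\sum_{j=2}^m w_j\,y_\sigma(\sigma_j).$$
The *$w$-Kemeny rule* outputs the rankings of maximum score. Equal weights give Kemeny's rule. The weights $w_j=q^j$, where $q\ge1$, give the *geometric Kemeny rule* with ratio $q$.

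Two rankings are *neighbors* if they have the form $\sigma=(\alpha,a,b,\omega)$ and $\tau=(\alpha,b,a,\omega)$. If $a$ has position $j$ in $\sigma$ and $S$ is the set of candidates in $\alpha$, then
$$\mathrm{sc}(\sigma,x)-\mathrm{sc}(\tau,x)=2w_{j+1}x_{ab}+(w_{j+1}-w_j)\big(x(S,b)-x(S,a)\big).\tag{1}$$
For $j=1$ the second term is absent.

## 4 Axioms

**Definition 2 (Symmetry).** A rule is *anonymous* if the order of the votes does not matter. It is *neutral* if renaming the candidates in the input renames them in the same way in the output.

**Definition 3 (Consistency).** A rule is *consistent* if $f(P+Q)=f(P)\cap f(Q)$ whenever this intersection is nonempty.

**Definition 4 (Continuity).** A rule is *continuous* if for all $P,Q$ there is a positive integer $N$ with $f(NP+Q)\subseteq f(P)$.

For a consistent rule, $f(NP+Q)$ then stays the same for all larger $N$.

**Definition 5 (Pareto).** A rule is *Paretian* if, whenever all voters rank $a$ above $b$, so does every output ranking.

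**Definition 6 (Condorcet).** A rule satisfies the *Condorcet criterion* if, whenever a Condorcet winner exists, it is first in every output ranking.

A rule is *admissible* if it has all these properties.

**Proposition 1.** *Every geometric Kemeny rule is admissible.*

*Proof.* Symmetry is clear. Consistency and continuity hold because scores are additive over voters.

Suppose all voters rank $a$ above $b$. Then $x_{ab}>0$, and $x_{ac}\ge x_{bc}$ for all other $c$. Take a ranking with $b$ at position $i$ and $a$ at position $j>i$, and exchange them. The score changes by the following amounts:

- $(w_j-w_i)(x_{ac}-x_{bc})$ for each $c$ above position $i$;
- $(w_j+w_k)(x_{ac}-x_{bc})$ for each $c$ at a position $k$ between $i$ and $j$;
- $2w_jx_{ab}$ for the pair itself.

The total is positive, so the rule is Paretian.

Suppose an optimal ranking has the Condorcet winner $c$ at position $p>1$. Let $V$ be the part of its score that comes from the first $p-1$ positions. Reordering those candidates changes only this part, whose average over all orders is zero, so $V\ge0$. Moving $c$ to the top replaces $V$ by $qV$. It also turns the terms for pairs of $c$ with those candidates from negative to positive, and changes nothing else. This contradicts optimality. ∎

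By Lemma 2 below and (1), different ratios give different rules when $m\ge3$.

## 5 Proofs of Main Results

Fix an admissible rule $f$. In Section 5.1 we find how $f$ compares neighboring rankings, which yields the weights. In Section 5.2 we extend this to all pairs of rankings with a common first candidate and prove Theorem B. Section 5.3 derives the two characterizations, and Section 5.4 proves Theorem A. In Sections 5.1 and 5.2 the set $A$ is fixed.

### 5.1 Comparing Neighboring Rankings

**Extending the Domain.** We begin with Young's standard construction [17]. By anonymity, a profile is a vector in $\mathbb N^{m!}$. Let $e$ be the profile that contains each ranking once. By neutrality, $f(e)$ contains all rankings, so $f(kP+le)=f(P)$ for integers $k\ge1$ and $l\ge0$. This identity extends $f$ to $\mathbb Q^{m!}$. The extension is neutral, consistent and continuous, and satisfies the Condorcet criterion.

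Let $R_\sigma$ be the closure in $\mathbb R^{m!}$ of $\{P:\sigma\in f(P)\}$, and put $F(P)=\{\sigma:P\in R_\sigma\}$. Since these sets are closed, $F(P')\subseteq F(P)$ for all $P'$ sufficiently close to $P$.

**Lemma 1.** *The sets $R_\sigma$ are convex cones that cover $\mathbb R^{m!}$. Their interiors are nonempty and pairwise disjoint. For rational $P$ we have $F(P)=f(P)$.*

*Proof.* By consistency, $\{P:\sigma\in f(P)\}$ is closed under nonnegative rational combinations. Hence $R_\sigma$ is a convex cone, and $\sigma\in f(Q)$ for every rational $Q$ in its interior. The cones are finitely many, cover the space and are congruent, so they have nonempty interiors.

Let $P\in R_\sigma$ be rational and let $Q$ be a rational interior point. Then $NP+Q$ is interior, so $\sigma\in f(NP+Q)\subseteq f(P)$ for large $N$. Thus $F(P)=f(P)$.

By the Pareto axiom, the one-voter profile $\sigma$ has $f(\sigma)=\{\sigma\}$. For a rational interior point $Q$ of $R_\sigma$, write $Q=(Q-\varepsilon\sigma)+\varepsilon\sigma$ with $\varepsilon$ small. Consistency gives $f(Q)=\{\sigma\}$, so the interiors are disjoint. ∎

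**Decision Forms.** For $\sigma\ne\tau$, a *decision form* for $(\sigma,\tau)$ is a nonzero linear form $h$ with $h\ge0$ on $R_\sigma$ and $h\le0$ on $R_\tau$. One exists by the separation theorem. It vanishes on every profile at which both rankings are output. These forms play the role of the decision rules of [15].

**Lemma 2.** *If $\sigma,\tau$ are neighbors, their decision form $h$ is unique up to a positive factor. Moreover, if $\sigma\in f(P)$ and $h(P)=0$, then $\tau\in f(P)$.*

*Proof.* For $B=\sigma+\tau$, the Pareto axiom and neutrality give $f(B)=\{\sigma,\tau\}$. Near $B$, points with $h>0$ must therefore lie in $R_\sigma$, and points with $h<0$ in $R_\tau$. Points with $h=0$ lie in both, by closedness. This determines $h$ up to a positive factor. If $\sigma\in f(P)$ and $h(P)=0$, then for small rational $\varepsilon>0$ we have $\tau\in f(B+\varepsilon P)=f(B)\cap f(P)$. ∎

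**A Prefix Depends Only on Its Own Margins.** The next lemma is where the Condorcet criterion first enters.

**Lemma 3.** *Let $\emptyset\ne T\subseteq A$, and let $\omega$ be a ranking of $A\setminus T$. There is a consistent function $g$, assigning a nonempty set of rankings of $T$ to each rational margin matrix $x$ on $T$, with these properties.*

*(a) If $P$ has margins $x$ on $T$, then $\{\alpha:(\alpha,\omega)\in f(P)\}$ is empty or equal to $g(x)$. For each $x$, the second case occurs for some $P$.*

*(b) If $c$ is unbeaten in $x$, then some ranking in $g(x)$ starts with $c$.*

*(c) $g(0)$ contains all rankings of $T$.*

*Proof.* Let $E$ be the sum of all rankings that end in $\omega$. By the Pareto axiom and neutrality, $f(E)$ consists of exactly these rankings. All margins of $E$ on $T$ are zero. For rational $P$, define $g(P)$ by
$$f(NE+P)=\{(\alpha,\omega):\alpha\in g(P)\}\qquad\text{for large }N.$$
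Then $g$ is consistent, and neutral with respect to permutations of $T$. If $f(P)$ meets $f(E)$, then $f(NE+P)=f(P)\cap f(E)$.

Suppose $c\in T$ is unbeaten within $T$ at $P$. Take $N$ so large that, in addition, $c$ beats every candidate outside $T$ in $P'=NE+P$. Let $Q$ be one vote with $c$ first. Then $c$ is the Condorcet winner of $N'P'+Q$ for every $N'\ge1$. By continuity, some ranking in $f(P')$ starts with $c$. This proves (b).

We show by induction on $|T|$ that $g(P)$ contains all rankings of $T$ whenever $P$ has zero margins on $T$. By consistency, this implies that $g$ depends only on the margins on $T$, and (a) and (c) follow.

The case $|T|=1$ is trivial, so let $|T|\ge2$. Let $Z(P)$ be the set of last candidates of the rankings in $g(P)$. Apply the induction hypothesis to $T\setminus\{z\}$ and the profile $NE+P$. It shows that, for $z\in Z(P)$, the set $g(P)$ contains every ranking that ends in $z$. By (b), every candidate is first in some ranking of $g(P)$, so $|Z(P)|\ge2$.

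Suppose $Z(P)\ne T$, and take $a\in Z(P)$. Let $P^*$ be the sum of the images of $P$ under all permutations of $T$ that fix $a$. It has zero margins on $T$, and consistency gives $Z(P^*)=\{a\}$. This contradicts $|Z(P^*)|\ge2$. ∎

Taking $T=A$ shows that $f$ depends only on the margins. From now on we identify a profile with its margin matrix. The cones $R_\sigma$ and the decision forms pass to the space of these matrices, and the argument of $f$ is always rational.

**Recovering the Weights.**

**Lemma 4.** *There are $\theta_1=0$ and $\theta_2,\dots,\theta_{m-1}\in[0,1)$ with the following property. Let $\sigma=(\alpha,a,b,\omega)$ and $\tau=(\alpha,b,a,\omega)$, where $\alpha$ ranks a set $S$ of $j-1$ candidates. Then*
$$h_\sigma(x)=2x_{ab}+\theta_j\big(x(S,b)-x(S,a)\big)$$
*is a decision form for $(\sigma,\tau)$.*

*Proof.* The one-voter profile $\sigma$ is interior to $R_\sigma$. We can therefore normalize the decision form $h_\sigma$ to take the value $2$ there.

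By Lemma 3, $h_\sigma$ vanishes when all margins on $S\cup\{a,b\}$ are zero: both $\sigma$ and $\tau$ are output at $E$ and at $NE+x$. So it involves only those margins. By neutrality and uniqueness, exchanging $a$ and $b$ multiplies $h_\sigma$ by a negative number. That number is $-1$, since the exchange is an involution. Hence
$$h_\sigma(x)=2x_{ab}+\sum_{c\in S}\lambda_c(x_{cb}-x_{ca}).$$

*The $\lambda_c$ are equal.* Let $\sigma'$ be obtained from $\sigma$ by reordering $S$. Let $B$ be the sum of all rankings $(\alpha',a,b,\omega)$ and $(\alpha',b,a,\omega)$, where $\alpha'$ ranges over the orders of $S$. Only such rankings lie in $f(B)$, and $h_\sigma(B)=h_{\sigma'}(B)=0$.

Take a rational $x$ with zero margins on $S$ and $h_\sigma(x)>0$, and let $N$ be large. Then $\tau\notin f(NB+x)$. By Lemma 3 for the set $S$, no ranking $(\alpha',b,a,\omega)$ is output, and so all rankings $(\alpha',a,b,\omega)$ are. Thus $h_{\sigma'}(x)\ge0$.

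Neither form involves margins on $S$, so the two forms are proportional. Their coefficients of $x_{ab}$ agree, so they are equal. By neutrality, the $\lambda_c$ have a common value $\theta_j$ that depends only on $j$.

*We have $\theta_j<1$.* Put candidates $a,b,c$ at positions $j-1,j,j+1$, between a fixed $\alpha$ and a fixed $\omega$. Let $B$ be the sum of the six resulting rankings. Let $x_{ab}=x_{bc}=x_{ca}=1$, with zero margins on the other pairs. For large $N$, put
$$x^{\mathrm{cyc}}=NB+x.\tag{2}$$
Only the six rankings can be output at $x^{\mathrm{cyc}}$. The orders $acb$, $cba$ and $bac$ are excluded, since the form for their first two candidates has value $-2$. By cyclic symmetry, $abc$, $bca$ and $cab$ are all output. The form comparing $abc$ with $acb$ has value $2-2\theta_j$, which is positive by Lemma 2.

*We have $\theta_j\ge0$.* Use induction on $j\ge2$, and suppose $\theta_j<0$. We work with the function $g$ of Lemma 3 for a set $T=S\cup\{c,v\}$ of size $j+1$.

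First let all other members of $T$ beat $v$ by $1$, with the remaining margins zero. Up to scale, these are the margins on $T$ of the sum of all rankings that end in $(v,\omega)$. So $v$ is last in the rankings chosen by $g$, which gives $2+\theta_j(j-1)\ge0$. Hence $2+\theta_j(j-2)>0$.

Now let only the members of $S$ beat $v$ by $1$. Since $c$ is unbeaten, $g$ chooses a ranking that starts with $c$. If $v$ had a position $i\le j$ in it, the form for $v$ and the next candidate would have value $-2-\theta_i(i-2)<0$. So $v$ is last. The margins on $S\cup\{c\}$ vanish, so by Lemma 3 a ranking ending in $(c,v)$ is also chosen. Its form for this pair has value $\theta_j(j-1)<0$, a contradiction. ∎

Define $w_2=1$ and $w_{j+1}=w_j/(1-\theta_j)$ for $j\ge2$. These weights are positive and nondecreasing, and all scores below refer to them. By (1), the score difference of two neighbors is a decision form for them. Lemma 2 then gives the following rule of inference, which by Lemma 3(a) also applies to each function $g$.

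**Swap Principle.** *If $\sigma\in f(x)$ and a neighbor $\tau$ has at least the score of $\sigma$, then the scores are equal and $\tau\in f(x)$.*

We record one consequence for use in Section 5.4.

**Lemma 5.** *Let $\sigma\in f(x)$, and suppose no candidate above $c$ in $\sigma$ beats $c$. Then $c$ has margin zero against every candidate above it.*

*Proof.* Let $T$ be the set of candidates in the prefix of $\sigma$ that ends with $c$. Let $g$ be the corresponding function, and restrict $x$ to $T$. Define $x'$ on $T$ by $x'_{dc}=x_{cd}\ge0$ for $d\ne c$, with zero margins on the other pairs.

By (1), moving $c$ down past $d$ does not lower the score at $x'$, and raises it if $x'_{dc}>0$. So $g(x')$ contains a ranking that ends in $c$. By Lemma 3 it contains all such rankings, including the prefix of $\sigma$. Hence $g(x+x')=g(x)\cap g(x')$.

Candidate $c$ is unbeaten in $x+x'$, so $g(x')$ contains a ranking that starts with $c$. Move $c$ from the top of this ranking to the bottom. By the Swap Principle no step raises the score, so $x'=0$. ∎

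### 5.2 Comparing Rankings with a Common First Candidate

Fix a candidate $t$. A *$t$-ranking* is a ranking that starts with $t$.

**Profiles That Impose One Comparison.** Let $x^t$ have $x^t_{tc}=1$ for all $c\ne t$, and zero margins on the other pairs. Then $f(x^t)$ is the set of all $t$-rankings, and they all have the same score. For distinct $a,b\ne t$, obtain $x^{ab}$ from $2x^t$ by lowering the margin of $t$ over $b$ to $1$ and raising the margin of $a$ over $b$ to $1$.

**Lemma 6.** *The set $f(x^{ab})$ consists of the $t$-rankings with $a$ above $b$. These have equal scores at $x^{ab}$, and all other $t$-rankings have lower scores.*

*Proof.* Only $t$-rankings are output, as $t$ is the Condorcet winner. If $a$ is above $b$, every candidate other than $t$ has deficit $2$. Otherwise $a$ and $b$ have deficit $1$, and the rest have deficit $2$. This proves the claims about scores.

If $b$ is above $a$, moving $a$ upward never lowers the score, and raises it when $a$ passes $b$. By the Swap Principle, such a ranking is not output. The remaining $t$-rankings are connected to one another by swaps that preserve the score, so all of them are output. ∎

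**Induction on the Distance.** Call $\{\sigma,\tau\}$ *settled* if $\mathrm{sc}(\sigma,\cdot)-\mathrm{sc}(\tau,\cdot)$ is nonnegative on $R_\sigma$ and nonpositive on $R_\tau$.

**Lemma 7.** *Every pair of distinct $t$-rankings is settled.*

*Proof.* We use induction on the number $D$ of candidate pairs on which $\sigma$ and $\tau$ disagree. The case $D=1$ is Lemma 4, so let $D\ge2$.

Let $\Phi$ be the set of rankings that agree with $\sigma$ and $\tau$ on every pair on which these two agree. Let $B$ be the sum of $x^t$ and all $x^{ab}$ such that $a\ne t$ and both rankings put $a$ above $b$. By Lemma 6 and consistency, $f(B)=\Phi$, and the score at $B$ is constant on $\Phi$. By induction, each $\rho\in\Phi\setminus\{\sigma,\tau\}$ forms a settled pair with $\sigma$ and with $\tau$.

Let $\Pi$ be the convex hull of the linear forms $v_\rho=\mathrm{sc}(\rho,\cdot)$ for $\rho\in\Phi$. These forms are distinct vertices of $\Pi$, because the sum of the $x^{ab}$ over the comparisons made by $\rho$ gives $\rho$ a higher score than any other $t$-ranking.

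We also have $\dim\Pi\ge D$. Indeed, let $\rho_0,\dots,\rho_D$ be a shortest sequence of swaps from $\sigma$ to $\tau$. If step $i$ moves $a$ below $b$, then the score at $x^{ab}$ is constant on $\rho_0,\dots,\rho_{i-1}$ and lower on $\rho_i$. So the corresponding vertices are affinely independent.

Suppose $[v_\sigma,v_\tau]$ is not an edge of $\Pi$. Then $v_\tau-v_\sigma$ is a nonnegative combination of the edge directions $v_\rho-v_\sigma$ at $v_\sigma$. All of these are nonpositive on $R_\sigma$. The same argument applies at $v_\tau$, so the pair is settled.

Now suppose it is an edge. Let $h$ be a decision form for $(\sigma,\tau)$, and let $H$ be the hyperplane of profiles at which $\sigma$ and $\tau$ have equal scores. For a two-dimensional face $\Pi'$ containing the edge, let $Z(\Pi')\subset H$ be the subspace of profiles whose score is constant on $\Pi'$. It has codimension two in the whole space. We claim that $h$ vanishes on it.

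The profiles whose score is maximized over $\Pi$ exactly on $\Pi'$ form a nonempty open subset of $Z(\Pi')$. Take such an $x$, scaled so that $F\subseteq\Phi$ on a neighborhood of $B+x$. Let $v_\rho\ne v_\tau$ be the other vertex of $\Pi'$ adjacent to $v_\sigma$.

Arbitrarily close to $x$ there is an $x'$ at which $\sigma$ is the unique best member of $\Phi$ and $\rho$ is better than $\tau$. To find it, perturb $x$ to expose the edge $[v_\sigma,v_\rho]$, and then perturb by much less to expose $v_\sigma$. At $B+x'$, the settled pair $\{\rho,\tau\}$ excludes $\tau$. The settled pairs containing $\sigma$ exclude all of $\Phi\setminus\{\sigma,\tau\}$. Hence $B+x'\in R_\sigma$, and in the limit $B+x\in R_\sigma$. Symmetrically, $B+x\in R_\tau$. Since $h(B)=0$, we get $h(x)=0$, which proves the claim.

If $D\ge3$, the edge lies in two distinct two-dimensional faces. Their subspaces are distinct and together span $H$.

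If $D=2$, the two swaps share a candidate. Otherwise (1) would make $\Pi$ a parallelogram with $v_\sigma$ and $v_\tau$ opposite. So, up to exchanging their roles, $\sigma=(\alpha,a,b,c,\omega)$ and $\tau=(\alpha,b,c,a,\omega)$. Both are output at the symmetric profile (2), where they have equal scores and $(\alpha,b,a,c,\omega)$ has a lower score. Thus $h$ vanishes at a point of $H\setminus Z(\Pi)$.

In both cases $h$ vanishes on $H$, so it is a nonzero multiple of $v_\sigma-v_\tau$. Evaluating at $B+x'\in R_\sigma$ shows that the multiple is positive. ∎

**Completing the Proof of Theorem B.** Suppose $f(x)$ contains a $t$-ranking. By Lemma 7, every $t$-ranking in $f(x)$ has maximum score among the $t$-rankings.

Conversely, let $\tau$ have this maximum score. For large $N$, candidate $t$ is the Condorcet winner of $x^+=x+Nx^t$, and $f(x^+)=f(x)\cap f(x^t)$. Perturb $x^+$ by a small positive rational multiple of the sum of the $x^{ab}$ over the comparisons made by $\tau$. Then $\tau$ becomes the unique best $t$-ranking, and hence the only output. Since $R_\tau$ is closed, $\tau\in f(x^+)\subseteq f(x)$. ∎

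### 5.3 Two Characterizations

We use the theorem of Young and Levenglick [19] in the following form. Kemeny's rule is the only anonymous, neutral and consistent rule such that, for all neighbors $\sigma=(\alpha,a,b,\omega)$ and $\tau=(\alpha,b,a,\omega)$:

- if $x_{ab}>0$, then $\tau$ is not output;
- if $x_{ab}=0$, then $\sigma$ is output if and only if $\tau$ is.

**Corollary 1.** *Kemeny's rule is the only admissible rule that always ranks a Condorcet loser last.*

*Proof.* Kemeny's rule has this property by the first condition above. Let $f$ be an admissible rule that has it. Reversing all input and output rankings gives another admissible rule. Applying Lemma 4 to that rule shows that the decision form of $f$ for adjacent $a,b$ involves no candidate above them. By uniqueness, all $\theta_j$ are zero. The Swap Principle now gives the two conditions of Young and Levenglick. ∎

Following [9], a rule is *independent of unanimous winners* if adding a new candidate at the top of every vote just adds it at the top of every output ranking. *Independence of unanimous losers* is defined in the same way at the bottom.

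**Corollary 2.** *A rule is admissible and independent of unanimous winners and losers if and only if it is a geometric Kemeny rule.*

*Proof.* A geometric rule puts the added candidate first or last, by the Pareto axiom. Among such rankings, scores change only by a positive factor and an additive constant. So it has both independence properties.

Conversely, let $r^m_j=w_{j+1}/w_j$, for $2\le j<m$, be the ratios that $f$ uses with $m$ candidates. Add a unanimous winner and apply Theorem B with $m+1$ candidates. This shows that, for each $m$, the rule $f$ is a $w$-Kemeny rule on all profiles. By the uniqueness in Lemma 2, it also gives $r^m_j=r^{m+1}_{j+1}$. Adding a unanimous loser then gives $r^m_j=r^{m+1}_j$. Hence all ratios equal $r^3_2$. ∎

### 5.4 One Reduction for All Admissible Rules

**The Election.** Let $\varphi$ be a CNF formula with $n$ variables and clauses $C_1,\dots,C_k$. Each clause has at least two literals, on distinct variables. Put $s=2k+4$. The candidates are $t$ and, for each of the $2n$ literals $\ell$, the candidates $\ell_1,\dots,\ell_s$. We say that $\ell_i$ is in *layer* $i$, and we write $\bar\ell$ for the negation of $\ell$. We form a directed multigraph with four kinds of arcs.

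1. *Cycle arcs.* For each variable, with literals $\ell$ and $\bar\ell$, and each $i<s$, add the 4-cycle
$$\ell_{i+1}\to\ell_i\to\bar\ell_{i+1}\to\bar\ell_i\to\ell_{i+1}.$$
2. *Chain arcs.* For each literal $\ell$ and each $i<s$, add a second arc $\ell_{i+1}\to\ell_i$.
3. *Clause arcs.* For $C_p=\ell^1\vee\dots\vee\ell^r$, add $\ell^j_{2p+1}\to\bar\ell^{\,j+1}_{2p+1}$ for $j=1,\dots,r$, with superscripts taken cyclically.
4. *Arcs from $t$.* For $v$ in layer $i$, add $\mu_i-d(v)$ arcs $t\to v$. Here $d(v)$ is the number of chain and clause arcs entering $v$, and
$$\mu_1=3,\qquad\mu_2=\dots=\mu_{s-2}=2,\qquad\mu_{s-1}=1,\qquad\mu_s=0.$$

At most one clause arc enters any candidate, so $\mu_i-d(v)\ge0$.

Let $x_{ab}$ be the number of arcs $a\to b$ minus the number of arcs $b\to a$. A profile with margins $2x$ can be written down in polynomial time, and its output is $f(x)$. Candidate $t$ is unbeaten. It beats every candidate in layer $s-2$, and has margin zero against layers $s-1$ and $s$.

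For a $t$-ranking $\sigma$, let $Y_u(\sigma)$ be the total deficit of its last $u$ candidates. Each arc with at least one end among them contributes $+1$ to $Y_u$ if it points down the ranking, and $-1$ if it points up. Summation by parts gives
$$\mathrm{sc}(\sigma,x)=w_2\,Y_{m-1}(\sigma)+\sum_{j=3}^m(w_j-w_{j-1})\,Y_{m-j+1}(\sigma).\tag{3}$$

**From Rankings to Assignments.** Call a $t$-ranking *valid* if all chain and clause arcs point down and each of the 4-cycles has exactly one arc pointing up. Every cycle has an upward arc. So, if valid rankings exist, they are exactly the $t$-rankings that maximize $Y_{m-1}$.

**Lemma 8.** *In a valid ranking, the two literals of each variable can be named $G$ and $L$ so that $G_i$ is above $L_{i+1}$ for all $i<s$. Making the literals $G$ true satisfies $\varphi$.*

*Proof.* For each $i<s$, exactly one of the arcs $\ell_i\to\bar\ell_{i+1}$ and $\bar\ell_i\to\ell_{i+1}$ points down. The choice is the same for consecutive values of $i$. Otherwise, for one of the two literals $\ell$, candidate $\ell_i$ would be above $\bar\ell_{i+1}$, and $\bar\ell_{i+1}$ above $\ell_{i+2}$, contrary to the chain arcs. This defines $G$ and $L$, and $G_i$ is above $L_i$ for $i<s$.

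Suppose all literals of $C_p$ are false, and let $i=2p+1$. Then $\bar\ell^{\,j}_i$ is above $\ell^j_i$, which is above $\bar\ell^{\,j+1}_i$, for all $j$ cyclically. This is impossible. ∎

**From Assignments to Rankings.** Given a satisfying assignment, write $G$ for the true and $L$ for the false literal of each variable. We build a *canonical ranking* from the bottom up, in five phases.

1. For each variable in turn, place $L_1,L_2,G_1$.
2. For $p=1,\dots,k$, let $i=2p+1$, and give each variable a first segment $(L_i,L_{i+1})$ and a second segment $(G_{i-1},G_i)$. Rotate the literals of $C_p$ so that $\ell^1$ is true. Then place, in this order:
   - the first segment of the variable of $\ell^1$;
   - both segments of the variable of $\ell^r$, then of $\ell^{r-1}$, and so on down to $\ell^2$;
   - the second segment of the variable of $\ell^1$;
   - both segments of each remaining variable.
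3. For each variable in turn, place $L_{s-1},G_{s-2}$.
4. For each variable in turn, place $L_s,G_{s-1}$.
5. Place the candidates $G_s$ in any order, and finally $t$.

All chain arcs point down, and $G_i$ is always above $L_{i+1}$. In phase 2, the candidate $\bar\ell^{\,1}_i$ lies in the first segment of its variable and $\ell^1_i$ lies in the second. Hence all clause arcs point down as well, and canonical rankings are valid.

The deficit of a candidate in layer $i$ is $\mu_i$ plus the contribution of the cycle arcs. That contribution is $0$ for $L_1$ and $G_s$, and $1$ for every other candidate. After subtracting $3$, the deficits in the five phases therefore consist of repetitions of the blocks
$$(0,0,1),\qquad(0),\qquad(-1,0),\qquad(-2,-1),\qquad(-3).\tag{4}$$

**Optimality for All Weights at Once.**

**Lemma 9.** *A canonical ranking maximizes every $Y_u$ among the $t$-rankings.*

*Proof.* Let $U$ be the set of the last $u$ candidates of any $t$-ranking, where $u\le m-1$. We bound $Y_u-3u$ by a sum of one term per variable. For a fixed variable, let $u_i\in\{0,1,2\}$ count its candidates from layer $i$ that lie in $U$.

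The arcs from $t$ contribute $\mu_i-d(v)$ for each $v\in U$ in layer $i$. Charge the term $-d(v)$ to the chain and clause arcs entering $v$, one unit each. Every such arc then contributes at most $0$. It contributes $-1$ if its tail is in $U$ and its head is not. At least $\max(u_{i+1}-u_i,0)$ chain arcs between layers $i$ and $i+1$ are of this kind.

In a 4-cycle, the arcs entering $U$ cancel those leaving $U$. So the cycle on layers $i$ and $i+1$ contributes $0$ if $u_iu_{i+1}=0$, at most $1$ if $u_i=u_{i+1}=1$, and at most $2$ otherwise.

Finally, $\sum_i(\mu_i-3)u_i=-\sum_{i\ge2}u_i-u_{s-1}-2u_s$. Altogether, the variable contributes at most
$$V=\Gamma-u_{s-1}-2u_s,\qquad\text{where }\Gamma=\sum_{i=1}^{s-1}\gamma(u_i,u_{i+1}),$$
and $\gamma$ is given by this table:

| $\gamma(a,b)$ | $b=0$ | $b=1$ | $b=2$ |
|---|---|---|---|
| $a=0$ | $0$ | $-2$ | $-4$ |
| $a=1$ | $0$ | $0$ | $-1$ |
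| $a=2$ | $0$ | $1$ | $0$ |

Write $[\cdot]$ for an indicator. Since $\gamma(a,b)\le[a=2]-[b=2]$, we have $\Gamma\le1-[u_s=2]$. Put $z=\sum_iu_i$. We obtain the following bounds.

- Always $V\le1$. If $z\le2$, then $V\le0$, since the only positive entry of the table needs three candidates.
- If $z\ge2s-4$, then $V\le0$. Indeed, $V=1$ would force $u_{s-1}=u_s=0$, hence $u_i=2$ for all other $i$, and then $\Gamma=0$.
- If $z=2s-2$, $2s-1$ or $2s$, then $V\le-2$, $-3$ or $-6$, respectively. For $u_s=2$ this follows from $V\le-4-u_{s-1}$, and for $u_s=1$ from $V\le-1-u_{s-1}$. If $u_s=0$, then $z=2s-2$, all other $u_i$ equal $2$, and $V=-2$.

Let $\psi$ be the piecewise linear function through the points
$$(0,0),\quad(3,1),\quad(2s-5,1),\quad(2s-3,0),\quad(2s-1,-3),\quad(2s,-6).$$
Its slopes are $\frac13,0,-\frac12,-\frac32,-3$, so it is concave. The bounds above give $V\le\psi(z)$. Summing over the variables, and using concavity and integrality, we get
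$$Y_u-3u\le\lfloor n\,\psi(u/n)\rfloor.$$
The five linear pieces of $u\mapsto n\psi(u/n)$ correspond to the five phases. Their slopes are the averages of the blocks in (4). Within each block, the partial sums are the floors of the corresponding multiples of the slope. So a canonical ranking attains the bound for every $u$. ∎

**Completing the Proof of Theorem A.** Suppose $\varphi$ is satisfiable. Since $t$ is unbeaten, Lemma 3(b) shows that $f(x)$ contains a $t$-ranking. By Theorem B, the $t$-rankings in $f(x)$ are exactly those of maximum score. All coefficients in (3) are nonnegative, and $w_2>0$. Lemma 9 therefore gives:

$(\ast)$ *Every canonical ranking is in $f(x)$, and every $t$-ranking in $f(x)$ is valid.*

We claim that, for every literal $\ell$, *the candidate $\ell_s$ is a winner if and only if some satisfying assignment makes $\ell$ true.*

If such an assignment exists, take a canonical ranking with $\ell_s$ second. The margin between $t$ and $\ell_s$ is zero, so the Swap Principle gives an output ranking with $\ell_s$ first.

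Conversely, let $\tau\in f(x)$ start with $\ell_s$, and let $T$ be the set of candidates in its prefix that ends with $t$. By Lemma 5, $t$ has margin zero against every other member of $T$. In particular, $T$ contains no candidate from layer $s-2$.

By Lemma 3(a) and (b), we can reorder $T$ to obtain a $t$-ranking $\sigma\in f(x)$, which is valid by $(\ast)$. Name the literals as in Lemma 8 for $\sigma$. In $\sigma$, each candidate $L_{s-1}$, and each candidate from a layer with index less than $s-2$, lies below some candidate from layer $s-2$. Since $T$ is a prefix of $\sigma$, the set $T\setminus\{t\}$ contains only candidates of the forms $G_s$, $G_{s-1}$ and $L_s$. The only positive margins among these occur within a variable: $G_s$ beats $G_{s-1}$ by $2$, and $G_{s-1}$ beats $L_s$ by $1$.

It follows that every $c\in T$ has nonnegative deficit in $\tau$. If nobody above $c$ beats it, its deficit is $0$ by Lemma 5. Otherwise $c$ is some $L_s$, with deficit $1$, or some $G_{s-1}$, with deficit at least $2-1$.

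By (1), moving $t$ up through $T$ therefore never lowers the score. The Swap Principle yields a $t$-ranking in $f(x)$ with $\ell_s$ second, and this ranking is valid by $(\ast)$. Apply Lemma 8 to it. The candidate $L_s$ of a false literal lies below $G_{s-1}$, so it cannot be second. Hence $\ell$ is true in a satisfying assignment, and the claim is proved.

Now take an instance $\varphi_0$ of 3-SAT with three distinct variables in each clause. Choose a new variable with literals $\ell,\bar\ell$, and add $\bar\ell$ to every clause. The resulting formula $\varphi$ is satisfiable. It has a satisfying assignment with $\ell$ true exactly when $\varphi_0$ is satisfiable. By the claim, this is a polynomial-time many-one reduction to the winner problem of $f$.

For the second statement, apply the construction to $\varphi_0$ itself and add $x^t$. This makes $t$ the Condorcet winner and shifts the scores of all $t$-rankings equally. If $\varphi_0$ is satisfiable, every output ranking is valid, by Theorem B, (3) and Lemma 9. If it is not, no ranking is valid, by Lemma 8. Validity can be checked in polynomial time, so any one output ranking decides satisfiability. ∎

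## 6 Conclusions

We have answered the request of Bartholdi, Tovey and Trick with an impracticality theorem that uses the ordinary Condorcet criterion and covers a continuum of rules. The reduction does not depend on the rule, and the elections it produces have margins bounded by a constant. The structure theorem also shows what the strong axiom of Young and Levenglick contributes. Among admissible rules, the Condorcet winner criterion leaves room for increasing position weights, and the Condorcet loser criterion removes that freedom.

Two questions are left open. We do not know whether continuity or the Pareto axiom can be omitted from Theorem A. Also, Theorem B does not compare rankings with different first candidates. We do not know whether every admissible rule is a $w$-Kemeny rule on all profiles, although the proof of Corollary 2 shows this for rules that are independent of unanimous winners.
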